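\documentclass[reprint, aps, nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\usepackage{hyperref}

\begin{document}

\title{Exact ultraviolet limit of the trans-Planckian problem in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which monotonic modified dispersion relations leave the trans-Planckian modes unexcited by the kinetically dominated bounce of Loop Quantum Cosmology (LQC). In the ultraviolet, the number of particles per mode depends on the dispersion relation only through its supremum. If the supremum is infinite, this number tends to zero. If it is finite, the number tends to a constant for which we obtain an exact formula. In hybrid LQC the bounce is transparent for exactly one saturation frequency, close to half the LQC scale, while in the dressed metric approach it never is. For the Unruh relation at the LQC scale, the limiting Bogoliubov coefficient of the hybrid approach has modulus between $0.061$ and $0.075$. We also bound the corrections due to finite wavenumbers and to the Starobinsky potential. In this case every time-symmetric vacuum at the bounce yields a modulation of the power spectrum with amplitude above $5.8\%$, and particles whose energy density exceeds that of the inflaton by more than nine orders of magnitude.
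\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Inflation~\cite{Guth,Linde} accounts for the anisotropies of the Cosmic Microwave Background (CMB) in terms of vacuum fluctuations stretched by the expansion of the Universe~\cite{MFB}. If the expansion lasts long enough, the scales that we observe started out below the Planck length, where the theory used to evolve them cannot be trusted. This is the trans-Planckian problem of cosmology~\cite{MB}.

A common way to test the sensitivity to this regime, borrowed from black hole physics~\cite{Unruh,CJ}, is to modify the dispersion relation above some scale $\kappa_c$. During inflation the outcome is reassuring. The Hubble parameter $H$ is much smaller than $\kappa_c$, the modes evolve adiabatically, and the usual monotonic modifications barely change the power spectrum~\cite{NP,Starobinsky,MacherParentani}.

In Loop Quantum Cosmology (LQC)~\cite{AshtekarSingh}, inflation is preceded by a bounce during which $H$ becomes Planckian, so that this separation of scales is lost. With the linear dispersion relation the bounce only excites long wavelengths~\cite{AAN,Zhu,Graef} (see also~\cite{Saeed} for a recent discussion of ultraviolet regularity in a modified version of LQC). The reason is that the frequency grows with the wavenumber, and this is precisely the property that trans-Planckian physics may alter.

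Modified dispersion relations were first considered in bouncing cosmologies in~\cite{BJM}. Within LQC, Martineau, Barrau, and Grain~\cite{MBG} computed power spectra numerically in the dressed metric and deformed algebra approaches, and found features that depend on $\kappa_c$. Garay, L\'opez Gonz\'alez, Mart\'in-Benito, and Neves~\cite{GLMN} addressed the hybrid approach by means of the adiabaticity coefficient. They considered two backgrounds, called models A and B. In model A the coefficient approaches $0.2$ for the Unruh relation, which they interpreted as an arguably soft trans-Planckian problem, whereas in model B the observable modes are never trans-Planckian. The effect on the power spectrum was left open. More recently, Dur\'an-Romero \emph{et al.}~\cite{Duran} showed that the adiabaticity coefficient alone does not control the WKB approximation, and that subluminal relations can make the quantisations associated with different time variables inequivalent. To our knowledge, neither a necessary and sufficient criterion for robustness nor a controlled value for the size of the effect has been given.

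In this work we obtain both. We show that, as the wavenumber grows, the evolution through the bounce converges to a universal one that depends only on the supremum of the dispersion relation. We then solve this limiting problem by continuation to imaginary time, where it becomes a bound state problem.

We find that unbounded relations are always robust in the ultraviolet. Bounded ones lead to a scale-independent particle production, with a single exception: the hybrid bounce is exactly transparent for one saturation frequency, even though the adiabaticity coefficient exceeds $0.2$ there. For the Unruh relation and the parameters of~\cite{GLMN}, we bound the effect from below on the two most ultraviolet decades of the observable window of model A. The corresponding particles carry far more energy than the background, so in this respect the problem is not soft.

The paper is organised as follows. Sec.~\ref{Sec:LQC} presents the background, the perturbations, and the vacua. In Sec.~\ref{Sec:Limit} we derive the trans-Planckian limit with an explicit error bound, and in Sec.~\ref{Sec:Bounce} we compute the particle creation in that limit. Sec.~\ref{Sec:Results} contains the robustness criterion and its application to the inflationary models, and Sec.~\ref{Sec:Conclusions} our conclusions. We set $\hbar=c=1$ and $G=m_{\rm Pl}^{-2}$.

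\section{Loop Quantum Cosmology with modified dispersion relations}\label{Sec:LQC}

\subsection{Background}

We consider a flat Universe with an inflaton $\phi$ of potential $V\geq0$, energy density $\rho=\dot\phi^2/2+V$, and pressure $p=\rho-2V$. The effective dynamics is given by~\cite{AshtekarSingh}
\begin{equation}
H^2=\frac{8\pi G}{3}\rho\Bigl(1-\frac{\rho}{\rho_*}\Bigr),\qquad \dot\rho=-3H(\rho+p),
\end{equation}
with $\rho_*=0.41\,m_{\rm Pl}^4$. The bounce occurs at $t=0$, where $a=1$. Unless $m_{\rm Pl}$ is displayed, times and frequencies are measured in units such that $24\pi G\rho_*=1$. The characteristic scale of LQC is then $\kappa_{\rm LQC}=1/\sqrt3\approx3.21\,m_{\rm Pl}$.

It is convenient to use the density as a clock. We define $\mathcal V=V/\rho_*$ and a variable $\tau$, with the sign of $H$, through
\begin{equation}
\varrho=\frac{\rho}{\rho_*}=\frac{1}{1+\tau^2}.
\end{equation}
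The background equations become
\begin{equation}\label{clock}
H=\frac{\tau\varrho}{3},\quad \dot\tau=1-\frac{\mathcal V}{\varrho},\quad \dot H=\frac{(\varrho-\mathcal V)(2\varrho-1)}{3}.
\end{equation}
In particular, $H^2\leq\varrho/9$ and $|\dot H|\leq\varrho/3$ for every potential. When $V=0$ we have $\tau=t$ and $a^6=1+t^2$. We will call this the free background.

\subsection{Perturbations}

The Mukhanov-Sasaki modes satisfy, in conformal time,
\begin{equation}
\frac{d^2v_k}{d\eta^2}+\bigl[a^2F^2(\kappa)+s\bigr]v_k=0,\qquad \kappa=\frac ka .
\end{equation}
In the hybrid approach~\cite{FMO,EMM},
\begin{align}
\frac{s}{a^2}&=-\frac{4\pi G}{3}(\rho-3p)+U,\\
U&=V_{,\phi\phi}+48\pi GV\Bigl(1-\frac V\rho\Bigr)+\frac{6H\dot\phi}{\rho}V_{,\phi}.\label{U}
\end{align}
We will consider the dressed metric approach~\cite{AAN} only on the free background, where $s/a^2=-\dot H-2H^2$.

We assume that $F$ is positive, nondecreasing, and $C^2$, with $F/\kappa\to1$ as $\kappa\to0$. We also assume that
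\begin{equation}
n=\frac{d\ln F}{d\ln\kappa},\qquad n_1=\frac{dn}{d\ln\kappa}
\end{equation}
are bounded and have limits as $\kappa\to\infty$. This class contains the linear relation, the superluminal Corley-Jacobson relations, and the Unruh relation $F_{\rm U}=\kappa_c\tanh(\kappa/\kappa_c)$. We call
\begin{equation}
\mu=\sup_\kappa F(\kappa)\in(0,\infty]
\end{equation}
the saturation frequency. If $\mu$ is finite, $\int^\infty n\,d\ln\kappa$ converges, so that both $n$ and $n_1$ tend to zero.

In cosmological time, $\chi=a^{1/2}v_k$ obeys
\begin{equation}\label{chi}
\ddot\chi+(F^2+Q)\chi=0,\qquad Q=\frac{s}{a^2}-\frac{\dot H}{2}-\frac{H^2}{4}.
\end{equation}
On the free background, Eq.~\eqref{clock} gives $Q=Q_0(\tau)$, where
\begin{equation}\label{Q0}
Q_0=\frac{\varrho}{4}-(1-\sigma^2)\varrho^2,\qquad
\sigma=\begin{cases}5/6&\text{(hybrid)},\\ 1/2&\text{(dressed)}.\end{cases}
\end{equation}
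With a potential, the hybrid approach gives exactly
\begin{equation}\label{dQ}
Q-Q_0(\tau)=\Bigl(\frac\varrho3-\frac12\Bigr)\mathcal V+U .
\end{equation}

We will need the bounds
\begin{equation}\label{TV}
|Q_0(\tau)|\leq\int_\tau^\infty\Bigl|\frac{dQ_0}{d\tau'}\Bigr|d\tau'\leq c\varrho,\qquad\tau\geq0,
\end{equation}
with $c=1/4$ in the hybrid case and $c=5/4$ in the dressed one. For the latter, $|dQ_0/d\varrho|\leq5/4$. For the former, $|dQ_0/d\varrho|\leq1/4$ up to $\varrho=9/11$, and the total variation of $Q_0$ on $0\leq\varrho\leq1$ is $9/88+1/18<9/44$.

\subsection{Vacua and power spectrum}

A vacuum is specified, for each $k$, by a solution with $\chi\dot\chi^*-\chi^*\dot\chi=i$, up to a phase. Equivalently, it is specified by $Z=i\dot\chi/\chi$, which satisfies
\begin{equation}\label{Riccati}
\dot Z=i(Z^2-F^2-Q),\qquad \re Z=\frac{1}{2|\chi|^2}>0 .
\end{equation}
If two solutions are related by $\chi_1=\alpha\chi_2+\beta\chi_2^*$, their Wronskian gives
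\begin{equation}\label{distance}
|\beta|=\frac{|Z_1-Z_2|}{2\sqrt{\re Z_1\re Z_2}}\equiv\sinh r(Z_1,Z_2).
\end{equation}
The function $r$ is the hyperbolic distance on the right half-plane, with line element $|dZ|/(2\re Z)$. Since $\beta$ is constant in time, the flow of \eqref{Riccati} acts by isometries.

The WKB mode $(2F)^{-1/2}e^{-i\int Fdt}$ corresponds to
\begin{equation}
Y_{\rm ad}=F+\frac i2nH .
\end{equation}
We define the out-vacuum by $Z_k^{\rm out}(t_1)=Y_{\rm ad}(t_1)$, where $t_1$ is a time well after the bounce at which the mode is still inside the horizon. On the free background we let $t_1\to\infty$, a limit whose existence is shown below. There, time reversal gives the in-vacuum $Z^{\rm in}_k(t)=Z_k^{\rm out}(-t)^*$.

The excitation of a given vacuum $Z_k$ is measured by
\begin{equation}
r_k=r\bigl(Z_k(0),Z_k^{\rm out}(0)\bigr).
\end{equation}
It contains $\sinh^2r_k$ particles per mode. Writing $\chi=\alpha_k\chi^{\rm out}+\beta_k\chi^{{\rm out}*}$, we see that its power spectrum is
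\begin{equation}\label{spectrum}
\mathcal P(k)=\mathcal P^{\rm out}(k)\bigl(\cosh2r_k+\sinh2r_k\cos\Theta_k\bigr),
\end{equation}
where $\Theta_k$ is a phase. When $t_1$ lies in the inflationary stage, $\mathcal P^{\rm out}$ is the spectrum of the inflationary adiabatic vacuum, whose insensitivity to $F$ is the subject of~\cite{NP,Starobinsky,MacherParentani}. The imprint of the bounce is the second factor. We will say that a model is \emph{robust in the ultraviolet} if $r_k\to0$ as $k\to\infty$ on the free background.

Besides the in-vacuum, we will consider \emph{time-symmetric} vacua, by which we mean those with real $Z_k(0)$. An example is the zeroth-order adiabatic vacuum at the bounce discussed in~\cite{GLMN}, for which $Z_k(0)=\sqrt{F^2(k)+s(0)}$. On the free hybrid background, $s(0)=1/9$.

\section{Trans-Planckian limit}\label{Sec:Limit}

\subsection{Comparison of solutions}

Let $Y(t)$ be any $C^1$ curve in the right half-plane, and let
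\begin{equation}
\mathcal E=\dot Y-i(Y^2-F^2-Q)
\end{equation}
be its residual. Transporting $Y(t)$ back to a fixed time with the flow of \eqref{Riccati}, we obtain a curve whose hyperbolic speed is $|\mathcal E|/(2\re Y)$. An exact solution $Z$ is transported to a fixed point. Hence the triangle inequality yields
\begin{equation}\label{comparison}
\Bigl|r(Z,Y)\big|_{t_1}-r(Z,Y)\big|_{t_0}\Bigr|\leq\int_{t_0}^{t_1}\frac{|\mathcal E|}{2\re Y}\,dt .
\end{equation}
This is a geometrical form of known bounds on Bogoliubov coefficients~\cite{Visser,BV} (see also~\cite{FinsterSmoller} for error estimates based on the Riccati equation).

\subsection{Unbounded dispersion relations}

Since $\dot F=-nHF$, the residual of $Y_{\rm ad}$ is $i(\Delta+Q)$, where
\begin{equation}\label{Delta}
\begin{split}
\Delta&=\frac{n\dot H}{2}+\Bigl(\frac{n^2}{4}-\frac{n_1}{2}\Bigr)H^2,\\
|\Delta|&\leq\frac{\varrho}{36}\bigl(6n+n^2+2|n_1|\bigr).
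\end{split}
\end{equation}
On the free background, the integrand in \eqref{comparison} is thus bounded by $C\varrho/F(k/a)$, with $C$ independent of $k$. At fixed $k$ this decays as $t^{-5/3}$. The values $Z_k^{\rm out}(0)$ therefore form a Cauchy family as $t_1\to\infty$, and their limit satisfies
\begin{equation}\label{unbounded}
r\bigl(Z_k^{\rm out}(0),F(k)\bigr)\leq C\int_0^\infty\frac{\varrho\,dt}{F(k/a)} .
\end{equation}
For $k\geq1$ the integrand is dominated by the integrable function $\varrho/F(1/a)$. If $\mu=\infty$, it tends to zero pointwise, and so does the integral. The convergence is at least as fast as $1/k$ for the linear and superluminal relations.

\subsection{Bounded dispersion relations}

When $\mu$ is finite, a very ultraviolet mode crosses the bounce with $F\approx\mu$. This suggests comparing it with the solution of
\begin{equation}\label{limit}
\frac{d^2\chi}{d\tau^2}+(\mu^2+Q_0)\chi=0
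\end{equation}
that behaves as $e^{-i\mu\tau}$ when $\tau\to\infty$. Let $Z_\mu(\tau)$ be its Riccati variable and $\Omega=\re Z_\mu$. The in-solution has the value $Z_\mu(0)^*$ at the bounce, so the modulus of the Bogoliubov coefficient of \eqref{limit} is
\begin{equation}\label{Bdef}
B(\mu)=\sinh r\bigl(Z_\mu(0)^*,Z_\mu(0)\bigr)=\frac{|\im Z_\mu(0)|}{\Omega(0)} .
\end{equation}

We first derive two properties of $Z_\mu$ for $\tau\geq0$. Applying \eqref{comparison} to Eq.~\eqref{limit} with $Y=\mu$, we get
\begin{equation}\label{tail}
r\bigl(Z_\mu(\tau),\mu\bigr)\leq\frac1{2\mu}\int_\tau^\infty|Q_0|\,d\tau' .
\end{equation}
As the left-hand side is at least $|\ln(\Omega/\mu)|/2$, it follows that
\begin{equation}
\Omega\geq\Omega_m\equiv\mu e^{-q/\mu},\qquad q=\int_0^\infty|Q_0|\,d\tau .
\end{equation}
Next, denoting $\tau$-derivatives with a prime, the Riccati equation gives $Z_\mu''=2iZ_\mu Z_\mu'-iQ_0'$ and $\Omega'=-2\Omega\im Z_\mu$. Therefore
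\begin{equation}
\Bigl(\frac{Z_\mu'}{\Omega}\Bigr)'=2i\Omega\,\frac{Z_\mu'}{\Omega}-\frac{iQ_0'}{\Omega}.
\end{equation}
The first term on the right only changes the phase of $Z_\mu'/\Omega$, which vanishes at infinity. Using \eqref{TV}, we conclude that
\begin{equation}\label{speed}
|Z_\mu'|/\Omega\leq c\varrho/\Omega_m .
\end{equation}

We now return to the full equation \eqref{chi}, with an arbitrary potential $V\geq0$, and choose
\begin{equation}
Y=\lambda Z_\mu(\tau(t))+\frac i2nH,\qquad\lambda=\frac{F(k/a)}{\mu}\leq1 .
\end{equation}
Using $\dot\lambda=-nH\lambda$ and $i(Z_\mu^2-\mu^2)=Z_\mu'+iQ_0$, we obtain
\begin{equation}
\mathcal E=\lambda(\dot\tau-\lambda)Z_\mu'+i\bigl(\Delta+Q-\lambda^2Q_0\bigr).
\end{equation}
Here $\re Y=\lambda\Omega$ and $|\dot\tau-\lambda|\leq1-\lambda+\mathcal V/\varrho$. Combining \eqref{TV}, \eqref{Delta}, and \eqref{speed}, we find
\begin{equation}
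\frac{|\mathcal E|}{2\re Y}\leq\frac{1}{2\Omega_m}\Bigl[\varrho\,\mathcal G+\frac{c\mathcal V+|Q-Q_0|}{\lambda}\Bigr],
\end{equation}
where
\begin{equation}\label{G}
\mathcal G(\kappa)=\frac1\lambda\Bigl[3c(1-\lambda)+\frac{6n+n^2+2|n_1|}{36}\Bigr].
\end{equation}

It remains to consider the endpoints. At $t_1$, since dilations and imaginary translations are isometries, $r(Y,Y_{\rm ad})=r(Z_\mu,\mu)$. By \eqref{TV} and \eqref{tail}, this is at most $c/[2\mu\tau(t_1)]$. At the bounce $Y=\lambda Z_\mu(0)$, and the straight segment from this point to $Z_\mu(0)$ has length $\frac12\sqrt{1+B^2}\,|\ln\lambda|$. Equation \eqref{comparison} thus gives
\begin{equation}\label{main}
r\bigl(Z_k^{\rm out}(0),Z_\mu(0)\bigr)\leq\delta_k,
\end{equation}
with
\begin{align}
\delta_k={}&\frac{1}{2\Omega_m}\int_0^{t_1}\Bigl[\varrho\,\mathcal G+\frac{c\mathcal V+|Q-Q_0|}{\lambda}\Bigr]dt\nonumber\\
&+\frac{\sqrt{1+B^2}}{2}\ln\frac{\mu}{F(k)}+\frac{c}{2\mu\tau(t_1)} .\label{delta}
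\end{align}

On the free background, the terms that involve the potential and $t_1$ disappear. Moreover, $\mathcal G\to0$ as $\kappa\to\infty$, and $\varrho\,\mathcal G$ is dominated by a multiple of $\varrho/F(1/a)$ for $k\geq1$. Hence $\delta_k\to0$. We conclude that \emph{for every bounded relation in our class, the out-vacuum at the bounce converges as $k\to\infty$ to $Z_\mu(0)$, which depends on $F$ only through $\mu$.}

\section{Particle creation at the bounce}\label{Sec:Bounce}

\subsection{Bogoliubov coefficient}

Equation \eqref{limit} is of oblate spheroidal type, with regular singular points at $\tau=\pm i$. It is well known that complex singularities govern above-barrier reflection at high frequencies~\cite{PK}. Here they will provide a formula valid for all $\mu$.

Setting $\tau=ix$, the equation becomes $h''=(\mu^2+W)h$, where
\begin{equation}\label{W}
W(x)=-\frac{1}{4(x^2-1)}-\frac{1-\sigma^2}{(x^2-1)^2}.
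\end{equation}
Throughout this section a prime denotes $d/dx$, and $\xi=x-1$. Let $h$ be the solution on $x>1$ that behaves as $e^{-\mu x}$ at infinity. Since $0<\sigma<1$, we can expand it in Frobenius solutions,
\begin{equation}\label{Frobenius}
h=A_+h_++A_-h_-,\quad h_\pm=\xi^{(1\pm\sigma)/2}[1+O(\xi)],
\end{equation}
where the brackets are analytic in $\xi$. The coefficients $A_\pm(\mu)$ are real and continuous in $\mu$.

The continuation of $h$ behaves as $e^{i\mu\tau}$ for large $|\tau|$ in the whole closed upper half-plane (see Ch.~7 of~\cite{Olver}). We can bring it to the real axis passing to the right or to the left of $\tau=i$. This gives two solutions $f_R$ and $f_L$, which behave as $e^{i\mu\tau}$ at $+\infty$ and $-\infty$, respectively. Up to a factor $(2\mu)^{-1/2}$, their complex conjugates are the out and in modes. Hence $2\mu B$ is the modulus of their Wronskian.

We evaluate this Wronskian on the segment $0\leq x<1$. Let $g_\pm$ be the real solutions obtained from $h_\pm$ by replacing the prefactor with $(1-x)^{(1\pm\sigma)/2}$. They satisfy $g_+g_-'-g_+'g_-=\sigma$, and
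\begin{equation}
f_{R,L}=A_+e^{\mp i\pi(1+\sigma)/2}g_++A_-e^{\mp i\pi(1-\sigma)/2}g_- .
\end{equation}
Thus $f_Rf_L'-f_R'f_L=-2i\sigma\sin(\pi\sigma)A_+A_-$, and we arrive at
\begin{equation}\label{exact}
B(\mu)=\frac{\sigma\sin\pi\sigma}{\mu}\,\bigl|A_+(\mu)A_-(\mu)\bigr| .
\end{equation}
The bounce is therefore transparent if and only if $-\mu^2$ is an eigenvalue of $-d^2/dx^2+W$ on $x>1$, with one of the two Frobenius behaviours as boundary condition.

\subsection{Transparent frequency}\label{Sec:Transparent}

Let us first show that $h>0$ and $A_->0$. The function $\varphi_0=(x^2-1)^{1/4}$ satisfies $\varphi_0''=W\varphi_0$ when $\sigma=1/2$. For either value of $\sigma$, writing $h=\varphi_0\psi$ then gives
\begin{equation}
\varphi_0^2\psi'(x)=-\int_x^\infty\Bigl[\mu^2+\frac{\sigma^2-1/4}{(x^2-1)^2}\Bigr]\varphi_0^2\psi\,dx .
\end{equation}
Since $\psi>0$ at large $x$, it is positive and decreasing on all of $x>1$. Near $x=1$, $h$ is thus bounded below by a positive multiple of $\xi^{1/4}$. As $h_+=O(\xi^{3/4})$, this forces $A_->0$.

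To study $A_+$, let $\varphi$ be a function that grows at most polynomially, has the form $\xi^{(1-\sigma)/2}$ times an analytic factor equal to one at $\xi=0$, and satisfies $\varphi''=(W+P)\varphi$ for some bounded $P$. The combination $\varphi h'-\varphi'h$ tends to $\sigma A_+$ at $x=1$ and to zero at infinity. Integrating its derivative, we get
\begin{equation}\label{Green}
\sigma A_+=-\int_1^\infty(\mu^2-P)\,\varphi h\,dx .
\end{equation}

In the dressed metric approach we may take $\varphi=2^{-1/4}\varphi_0$ and $P=0$. Then $A_+<0$, so that $B(\mu)>0$ for all $\mu$.

In the hybrid approach, partial fractions give
\begin{equation}\label{Wh}
W=-\frac{11}{144\,\xi^2}-\frac{7}{144\,\xi}+R,\quad R=\frac{7\xi+3}{144(\xi+2)^2},
\end{equation}
with $0<R\leq49/6336$ for $\xi\geq0$. We take $\varphi=\xi^{1/12}e^{-\mu_1\xi}$ with $\mu_1=7/24$, for which $P=\mu_1^2-R$. Thus
\begin{equation}\label{Aplus}
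\sigma A_+=-\int_0^\infty(\mu^2-\mu_1^2+R)\,\xi^{1/12}e^{-\mu_1\xi}h\,d\xi .
\end{equation}
This is negative for $\mu\geq\mu_1$, and positive for $\mu^2\leq\mu_1^2-49/6336=490/6336$. Hence $A_+$ vanishes at some $\mu_0$ in between. We may then use \eqref{Green} once more, with $\varphi=h/A_-$ evaluated at $\mu_0$ and $P=\mu_0^2$. Since $\varphi h>0$, it shows that $A_+\neq0$ for every $\mu\neq\mu_0$.

Therefore, \emph{the dressed metric bounce is never transparent, while the hybrid bounce is transparent for exactly one saturation frequency}, which satisfies
\begin{equation}\label{mu0}
0.278<\mu_0<7/24 .
\end{equation}
Equivalently, $0.48<\mu_0/\kappa_{\rm LQC}<0.51$. Backgrounds that create no particles are known in other contexts, such as odd-dimensional de Sitter space~\cite{LMW}. In the present case the transparency holds at a single frequency.

We will also need the value of $Z_{\mu_0}(0)$. At $\mu_0$ we have $f_R\propto g_-$, so that $Z_{\mu_0}(0)=-g_-'(0)/g_-(0)$. On $0\leq x<1$, write $g_-=\varphi\psi$ with $\varphi=(1-x)^{1/12}e^{\mu_1(1-x)}$ and $\psi(1)=1$. Then
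\begin{equation}
\varphi^2\psi'(x)=-\int_x^1(\mu_0^2-\mu_1^2+R)\,\varphi^2\psi\,dx .
\end{equation}
For $-1\leq\xi\leq0$ the parenthesis lies between $-0.036$ and $1/192$. Since $\varphi$ is decreasing, we obtain first $|\psi-1|<0.02$ and then $-\psi'(0)/\psi(0)<0.006$. Consequently,
\begin{equation}\label{Zmu0}
Z_{\mu_0}(0)<\frac1{12}+\frac7{24}+0.006=0.381 .
\end{equation}

\subsection{Saturation at the LQC scale}

Let us now evaluate \eqref{exact} in the hybrid approach for $\mu=\kappa_{\rm LQC}=1/\sqrt3$, which is the choice made in~\cite{GLMN}. We write
\begin{equation}
h=\varphi_1\psi,\qquad\varphi_1=u^{1/12}e^{-\mu x},\qquad u=\frac{\xi}{\xi+2}.
\end{equation}
A direct calculation gives
\begin{equation}
D\equiv\frac{\varphi_1''}{\varphi_1}-W-\mu^2=\frac{u-u_0}{6\xi(\xi+2)},\quad u_0=2\mu-\frac12 .
\end{equation}
Hence $(\varphi_1^2\psi')'=-D\varphi_1^2\psi$, that is,
\begin{equation}\label{Volterra}
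\begin{split}
\psi(\xi)&=1-\int_\xi^\infty K(\xi,\xi_1)D(\xi_1)\psi(\xi_1)\,d\xi_1,\\
K(\xi,\xi_1)&=\varphi_1^2(\xi_1)\int_\xi^{\xi_1}\frac{d\xi_2}{\varphi_1^2(\xi_2)} .
\end{split}
\end{equation}

For $\xi_2\leq\xi_1$ we have $u(\xi_1)/u(\xi_2)\leq\xi_1/\xi_2$. Chebyshev's integral inequality for the product of a decreasing and an increasing function then yields
\begin{align}
0\leq K&\leq\int_0^{\xi_1}\Bigl(\frac{\xi_1}{\xi_2}\Bigr)^{1/6}e^{-2\mu(\xi_1-\xi_2)}d\xi_2\nonumber\\
&\leq\frac65\,\frac{1-e^{-2\mu\xi_1}}{2\mu}\leq\frac65\,\frac{\xi_1}{1+\mu\xi_1}\leq\frac{12}{5}u(\xi_1),
\end{align}
where the last step uses $\mu\geq1/2$. Since $d\xi/[\xi(\xi+2)]=du/(2u)$, it follows that $K|D|\,d\xi_1\leq|u-u_0|\,du/5$. The regions $D<0$ and $D>0$ thus have total weights at most $u_0^2/10<0.0429$ and $(1-u_0)^2/10<0.0120$, respectively. As $\psi>0$, Gr\"onwall's inequality gives $\psi\leq e^{0.0429}$. Inserting this back in \eqref{Volterra}, we find
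\begin{equation}\label{psi}
0.987<\psi<1.044 .
\end{equation}

Now $A_-=2^{-1/12}e^{-\mu}\psi(0)$, so that Eqs.~\eqref{exact} and \eqref{Aplus} give
\begin{equation}
B=\frac{e^{-2\mu}\psi(0)}{2^{13/12}\mu}\int_0^\infty\Bigl(\frac{143}{576}+R\Bigr)\psi\,\frac{\xi^{1/6}e^{-\ell\xi}\,d\xi}{(\xi+2)^{1/12}},
\end{equation}
with $\ell=\mu+\mu_1$. The constant $e^{-2\mu}/(2^{13/12}\mu)$ lies between $0.2576$ and $0.2577$, and the parenthesis between $0.2482$ and $0.2560$. The integral $J$ of the last factor is bounded below by Jensen's inequality and above by $\xi+2\geq2$:
\begin{equation}
\Bigl(2+\frac{7}{6\ell}\Bigr)^{-1/12}\leq\frac{\ell^{7/6}J}{\Gamma(7/6)}\leq2^{-1/12}.
\end{equation}
This gives $0.988<J<1.032$. Multiplying these bounds with \eqref{psi}, which enters twice, we obtain
\begin{equation}\label{Bvalue}
0.061<B(\kappa_{\rm LQC})<0.075 .
\end{equation}

\subsection{Large saturation frequency}

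To see how the unbounded case is recovered, let $\nu=\sigma/2$ and $W_0=(\nu^2-1/4)/\xi^2$. The decaying solution for this potential is $h_0=e^{-\mu}(2\mu\xi/\pi)^{1/2}K_\nu(\mu\xi)$, with coefficients
\begin{equation}
A^0_\pm=e^{-\mu}\sqrt{\mu/2\pi}\;\Gamma(\mp\nu)(\mu/2)^{\pm\nu}.
\end{equation}
The difference $W-W_0$ is bounded by a multiple of $1/[\xi(\xi+2)]$. The Volterra equation for $h/h_0$, analogous to \eqref{Volterra}, has a kernel bounded by $\xi I_\nu(\mu\xi)K_\nu(\mu\xi)\leq C\xi/(1+\mu\xi)$. Hence $h/h_0=1+O(\mu^{-1}\ln\mu)$ uniformly in $\xi$, and the same holds for $A_-/A_-^0$.

For $A_+$ we integrate $(\varphi h'-\varphi'h)'$ with $\varphi=\Gamma(1-\nu)(\mu/2)^\nu\xi^{1/2}I_{-\nu}(\mu\xi)$. The boundary term at infinity is now $\sigma A_+^0$, so that $\sigma(A_+-A_+^0)=-\int(W-W_0)\varphi h\,d\xi$. Relative to $A_+^0$, this is of order
\begin{equation}
\int_0^\infty\frac{I_{-\nu}(\mu\xi)K_\nu(\mu\xi)}{\xi+2}\,d\xi=O(\mu^{-1}\ln\mu),
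\end{equation}
where convergence at the origin follows from $\sigma<1$. Substituting in \eqref{exact}, we get
\begin{equation}\label{large}
B(\mu)=2\cos\Bigl(\frac{\pi\sigma}{2}\Bigr)e^{-2\mu}\bigl[1+O(\mu^{-1}\ln\mu)\bigr].
\end{equation}
The prefactor is $(\sqrt6-\sqrt2)/2$ in the hybrid approach and $\sqrt2$ in the dressed metric one.

\section{Results for the power spectrum}\label{Sec:Results}

\subsection{Robustness criterion}

We can now classify the dispersion relations on the free background. For the in-vacuum, $r_k$ is the distance between $Z_k^{\rm out}(0)$ and its complex conjugate. Equations \eqref{unbounded} and \eqref{main} then give
\begin{equation}\label{inlimit}
\lim_{k\to\infty}\sinh r_k=B(\mu),\qquad B(\infty)\equiv0,
\end{equation}
and, for finite $\mu$, $|r_k-\arcsinh B|\leq2\delta_k$.

A time-symmetric vacuum is equidistant from $Z_\mu(0)$ and $Z_\mu(0)^*$. By the triangle inequality, it satisfies
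\begin{equation}\label{symmetric}
r_k\geq\tfrac12\arcsinh B(\mu)-\delta_k .
\end{equation}
This bound also holds in the presence of a potential.

Consider in particular the hybrid adiabatic vacuum at the bounce, $Z_k(0)=\sqrt{F^2(k)+1/9}$. If $\mu=\infty$, then $r_k\to0$ by \eqref{unbounded}. If $\mu$ is finite and different from $\mu_0$, the limit of $r_k$ is positive by \eqref{symmetric}. It is positive at $\mu_0$ as well, because $\sqrt{\mu_0^2+1/9}>0.434$ exceeds the bound \eqref{Zmu0}.

Altogether, \emph{the hybrid in-vacuum is robust in the ultraviolet if and only if $F$ is unbounded or saturates at $\mu_0$. The dressed metric in-vacuum and the hybrid adiabatic vacuum at the bounce are robust if and only if $F$ is unbounded.} These results are collected in Table~\ref{Table}.

\begin{table}
\centering
\begin{tabular}{|l|c|c|c|}
\cline{2-4}
\multicolumn{1}{c|}{} & $\mu=\infty$ & $\mu=\mu_0$ & Other $\mu$\\
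\hline
Hybrid, in-vacuum & Yes & Yes & No\\
Hybrid, adiabatic at $t=0$ & Yes & No & No\\
Dressed metric, in-vacuum & Yes & No & No\\
\hline
\end{tabular}
\caption{Ultraviolet robustness as a function of the saturation frequency $\mu=\sup F$.}
\label{Table}
\end{table}

When $B(\mu)>0$, a different choice of vacuum can move the particles from one branch to the other, but cannot remove them. Indeed, the distances of any vacuum to the in- and out-vacua add up to at least $\arcsinh B-2\delta_k$. Every vacuum thus has an infinite density of particles in at least one branch, and the in and out Fock representations are inequivalent.

The adiabaticity coefficient of~\cite{GLMN} does not reproduce this classification. For a saturated mode in the hybrid approach it reads
\begin{equation}
\varepsilon=\frac{|H|\,|\mu^2-2\varrho/9|}{(\mu^2+\varrho/9)^{3/2}} .
\end{equation}
At $\tau=4$ it exceeds $0.2$ throughout the interval \eqref{mu0}. This is more than the maximum reported there for $\mu=\kappa_{\rm LQC}$, and yet $B(\mu_0)=0$.

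\subsection{Starobinsky potential}

Let us finally bound $\delta_k$ for the hybrid models of~\cite{GLMN}. We take $F=F_{\rm U}$, $\kappa_c=\kappa_{\rm LQC}$, and
\begin{equation}
V=V_0(1-e^{-\gamma\phi})^2,\qquad\gamma=\sqrt{16\pi G/3},
\end{equation}
with $V_0=1.77\cdot10^{-13}m_{\rm Pl}^4$, so that $\mathcal V_0=V_0/\rho_*<4.32\cdot10^{-13}$. The initial values are $\phi(0)=-1.42\,m_{\rm Pl}$ in model A~\cite{AshtekarGupt} and $\phi(0)=-1.46\,m_{\rm Pl}$ in model B~\cite{MRJ}, with $\dot\phi(0)>0$. Writing $X=k/\kappa_c$, we consider
\begin{equation}\label{range}
20\leq X\leq2000,\qquad200\leq a(t_1)\leq10X .
\end{equation}
Then $t_1$ lies between $5.2$ and $10$ $e$-folds after the bounce. According to the background solutions of~\cite{GLMN}, inflation starts after $4.9$ $e$-folds and lasts more than $60$. The only input that we take from those solutions is that, from the first zero of $\phi$ until $t_1$, one has $\phi\geq0$ and $\rho\geq V_0/2$.

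We start with the background. Let $\mathcal U=\mathcal V_0\max(1,e^{-2\gamma\phi})$. Then $V$, $|V_{,\phi}|/(2\gamma)$, and $|V_{,\phi\phi}|/(4\gamma^2)$ are all at most $\rho_*\mathcal U$. Since $\gamma^2\rho_*=2/9$ and $|H\dot\phi|\leq\gamma\rho$, Eqs.~\eqref{U} and \eqref{dQ} imply
\begin{equation}\label{Ubound}
c\mathcal V+|Q-Q_0|\leq\Bigl(\frac14+\frac12+\frac89+2+\frac83\Bigr)\mathcal U<6.4\,\mathcal U .
\end{equation}
The continuity equation reads $d(\varrho a^6)/d\ln a=6\mathcal Va^6$, so that $\varrho\geq a^{-6}$.

During the first stage, $\phi<0$, the field increases and
\begin{equation}
2\gamma\frac{d\phi}{d\ln a}\geq4\sqrt{1-V/\rho}.
\end{equation}
As long as $V/\rho\leq10^{-2}$, this gives $\mathcal U<6.8\cdot10^{-8}a^{-3.97}$ and $a<21$. These in turn imply $V/\rho\leq\mathcal Ua^6<4\cdot10^{-5}$, so by continuity the bounds hold throughout the stage. Afterwards $\mathcal V\leq\mathcal V_0$. Integrating the continuity equation, we obtain
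\begin{equation}\label{rhobound}
a^{-6}\leq\varrho\leq1.001\,a^{-6}+\mathcal V_0 .
\end{equation}
In particular, the range $a\leq2$ lasts a time shorter than $8.1$, while for $a\geq2$ we have $dt\leq3.03\,\varrho^{-1/2}d\ln a$.

We turn to the dispersion relation. With $y=X/a$, we have $\lambda=\tanh y$, $n=2y/\sinh2y\leq1$, and $|n_1|\leq2yn$. Hence
\begin{equation}
\mathcal G\leq\mathcal G_{\rm U}(y)\equiv\frac34(\coth y-1)+\frac{(7+4y)\,y}{36\sinh^2y}.
\end{equation}
This function satisfies $\mathcal G_{\rm U}\leq1.06/y$ and
\begin{equation}
\int_0^\infty y^2\mathcal G_{\rm U}\,dy=\frac23\zeta(3)+\frac{\pi^4}{270}<1.163 .
\end{equation}
The range $a\leq2$ contributes to $\int\varrho\,\mathcal G\,dt$ at most $8.1\,\mathcal G_{\rm U}(X/2)<0.01/X^3$. For the rest we use \eqref{rhobound} and $y\geq0.1$:
\begin{align}
\int_0^{t_1}\varrho\,\mathcal G\,dt&\leq\frac{0.01}{X^3}+3.03\int_{0.1}^\infty\Bigl(\frac{1.001y^3}{X^3}+\sqrt{\mathcal V_0}\Bigr)\mathcal G_{\rm U}\frac{dy}{y}\nonumber\\
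&<\frac{3.54}{X^3}+2.2\cdot10^{-5}.
\end{align}

The remaining part of the integral in \eqref{delta} is bounded by $6.4\int\mathcal U\,dt/\lambda$. In the first stage, $\lambda>0.74$, $\mathcal U<6.8\cdot10^{-8}\sqrt\varrho$, $\dot\tau>0.99$, and $\tau<21^3$, so the contribution is smaller than $6\cdot10^{-6}$. In the second stage, $\varrho\geq\mathcal V_0/2$ gives
\begin{equation}
6.4\cdot3.03\sqrt{2\mathcal V_0}\int_{0.1}^{2000}\Bigl(1+\frac1y\Bigr)\frac{dy}{y}<3.7\cdot10^{-4},
\end{equation}
to which any portion with $a\leq2$ would add less than $10^{-10}$.

Lastly, $Q_0=(9\tau^2-2)\varrho^2/36$ has integral $7\pi/144$ over $\tau>0$, and its negative part has area below $0.0175$. Thus $q<0.19$ and $2\Omega_m>0.83$. The two endpoint terms of \eqref{delta} are smaller than $2e^{-2X}$ and $10^{-6}$. Adding all the contributions, we find that in the range \eqref{range}
\begin{equation}\label{deltavalue}
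\delta_k<4.3\Bigl(\frac{\kappa_c}{k}\Bigr)^3+5\cdot10^{-4}<1.1\cdot10^{-3}.
\end{equation}
On the free background the same calculation gives $\delta_k<4.3(\kappa_c/k)^3$ for all $k\geq20\kappa_c$.

\subsection{Modulation and back-reaction}

In model A, the observable window extends up to $k\approx1900\kappa_c$~\cite{GLMN}. The range \eqref{range} therefore covers its last two decades, from about $5\cdot10^{-3}\,{\rm Mpc}^{-1}$ to $0.5\,{\rm Mpc}^{-1}$ today. Equations \eqref{Bvalue}, \eqref{symmetric}, and \eqref{deltavalue} show that on all these scales, and for every time-symmetric vacuum,
\begin{equation}\label{lower}
\sinh2r_k>0.058,\qquad\sinh^2r_k>8.6\cdot10^{-4}.
\end{equation}
The first quantity is the amplitude of the modulation in \eqref{spectrum}. If we start instead with the bounce data of the free in-vacuum, we obtain the two-sided bound
\begin{equation}
0.11<\sinh2r_k<0.16 .
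\end{equation}

These statements do not depend on the phase $\Theta_k$. At the WKB level this phase is dominated by $2\int F\,dt$, which changes very rapidly with $k$. We therefore expect the CMB to be mainly sensitive to the average $\cosh2r_k$, which for the in-vacuum is an enhancement of about one percent.

The back-reaction is a much more serious issue, as in other settings with trans-Planckian particle creation~\cite{Tanaka,Starobinsky}. Consider the time when $a=200$, shortly after the onset of inflation, and keep only the quanta with $\kappa_c/10\leq\kappa\leq\kappa_c$. They satisfy \eqref{range}. Using $\tanh y\geq0.76\,y$ on this interval, we see that in any time-symmetric vacuum their energy density is
\begin{equation}
\frac1{2\pi^2}\int_{\kappa_c/10}^{\kappa_c}\kappa^2F_{\rm U}\sinh^2r_k\,d\kappa>8\cdot10^{-4}\,m_{\rm Pl}^4 .
\end{equation}
By \eqref{rhobound}, the background density at that time is below $1.9\cdot10^{-13}m_{\rm Pl}^4$. The ratio exceeds $4\cdot10^9$. It has been argued that such quanta may act as a vacuum energy rather than halt inflation~\cite{BMback}. In either case, they cannot be treated as a test field on the assumed background.

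This argument does not require the modes to be observable, so it also applies to the background of model B. A vacuum adapted to the expanding branch, as in~\cite{MRJ}, need not be time-symmetric and may evade the bound. As we have seen, on the free background the price is an infinite density of particles before the bounce.

\section{Conclusions}\label{Sec:Conclusions}

We have studied the trans-Planckian modes of LQC for a broad class of monotonic dispersion relations. Their fate at the kinetically dominated bounce is decided by a single number, the saturation frequency. If it is infinite, the ultraviolet modes remain in the vacuum. If it is finite, the bounce creates the same number of particles in all sufficiently ultraviolet modes. This number is given by Eq.~\eqref{exact}, and decreases exponentially with the saturation frequency according to Eq.~\eqref{large}. It vanishes at exactly one frequency in the hybrid approach, and at none in the dressed metric approach.

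These results replace the qualitative test of~\cite{GLMN} with a necessary and sufficient criterion, and complement the numerical spectra of~\cite{MBG} with analytic bounds. They confirm the expectation of~\cite{GLMN} that the Unruh relation leaves an imprint in model A and that the superluminal relations are harmless in the ultraviolet. However, a moderate adiabaticity coefficient is compatible both with exact transparency and with a back-reaction that overwhelms the inflaton. For time-symmetric vacua, the latter also affects backgrounds in which no observable mode is ever trans-Planckian.

Our analysis has three main limitations. First, the dispersion relations are phenomenological, and we know of no reason why Loop Quantum Gravity should select the transparent frequency. Second, the classification refers to the free background. The potential is included through the general bound \eqref{delta}, which we have evaluated only for the Unruh relation and the Starobinsky model after the bounce. For time-symmetric vacua we have obtained lower bounds rather than the precise value of the effect. Third, we have computed the energy of the created particles on a fixed background, and not a renormalised stress-energy tensor. A self-consistent evolution, which would require extending the renormalisation methods of~\cite{Duran}, remains to be carried out.

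\end{document}
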